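\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\p}{\mathfrak p}
\newcommand{\hh}{\mathrm H}
\newcommand{\ts}{t_{\textsc{ent}}}
\newcommand{\tm}{t_{\textsc{mix}}}
\newcommand{\tv}{\textsc{tv}}
\newcommand{\toP}{\xrightarrow{\ \mathbf P\ }}

\title[Cutoff in random environment on expanders]{Cutoff at the entropic time for random walks\\ in random environment on expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
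Put independent, exchangeable and uniformly elliptic transition probabilities on the vertices of a deterministic regular expander with logarithmic girth. The resulting chain is in general not reversible and has no explicit invariant law. We give a necessary and sufficient condition for cutoff at the entropic time: the non-backtracking walk on the graph must spread at a rate no smaller than the dimension of harmonic measure on the covering tree. The condition holds on Ramanujan graphs for every law of the environment, and on each of our expanders under sufficiently strong disorder. We also locate the transition at which traps take over the worst-case mixing time. The cutoff extends to the worst starting point when the square roots of the transition probabilities satisfy a strict polygon inequality, and the worst-case mixing time is super-logarithmic when the inequality can be reversed.
\end{abstract}

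\maketitle

\section{Introduction}

\subsection{Model}
For an irreducible stochastic matrix $P$ with invariant law $\pi$, the mixing time from a state $x$ at precision $\varepsilon\in(0,1)$ is
\[
\tm^{(x)}(\varepsilon):=\inf\{t\ge0:\|P^t(x,\cdot)-\pi\|_\tv\le\varepsilon\}.
\]
Bordenave, Caputo and Salez \cite{BCS} considered sparse $n\times n$ matrices whose rows are shuffled independently over all $n$ columns. They proved that the mixing time is asymptotic to $\log n$ divided by the entropy produced per step, and suggested that the same should happen for many more chains in random environment. In their model the randomness also creates the geometry, since each new transition leads to a uniform state. Here the geometry is fixed in advance and only the transition probabilities are random.

Fix $d\ge3$, and write $q:=d-1$ and $L:=\log n$. Let $G=G_n$ be a $d$-regular graph on $n$ vertices, with $n\to\infty$ along some sequence. We make two assumptions throughout.
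\begin{enumerate}[1.]
\item \textbf{Expansion.} The adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy
\[
\lambda_\star:=\limsup_{n\to\infty}\ \max_{i\ge2}|\lambda_i|<d.
\]
\item \textbf{Girth.} The length $g$ of the shortest cycle satisfies $\liminf g/L>0$.
\end{enumerate}
Let $\mu$ be the law of an exchangeable probability vector with $d$ entries, all at least $\kappa>0$. This law does not depend on $n$. We take the rows $(P(x,y))_{y\sim x}$ to be independent with law $\mu$, and set $P(x,y)=0$ for non-adjacent $x,y$. The matrix $P$ is typically neither reversible nor doubly stochastic, and $\pi$ depends on the whole environment.

The same recipe defines a walk $(Z_t)$ on the $d$-regular tree $\TT$, started at a root $o$. Let $Q_t$ be the law of $Z_t$ given the environment, and let $|z|$ be the distance from $o$ to $z$. We will see that there are constants $v,\hh>0$ such that $|Z_t|/t\to v$ and $-\frac1t\log Q_t(Z_t)\to\hh$ almost surely. Set
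\[
\ts:=\frac{\log n}{\hh},\qquad \alpha:=\frac{\hh}{v}.
\]
Thus $\ts$ is the \emph{entropic time}. The constant $\alpha$ is the entropy per unit of distance, also known as the dimension of harmonic measure.

An event holds \emph{with high probability} if its probability tends to $1$, and $\toP$ denotes convergence in probability. The letters $c,C$ denote positive constants independent of $n$.

\subsection{Results}
Let $K$ be the transition matrix of the non-backtracking walk on the $N:=dn$ directed edges of $G$. For $a>0$, we say that $G$ \emph{spreads at rate $a$} if, for every fixed $\epsilon>0$,
\begin{equation}\label{spread}
\max\big\{K^r(e,A):\ e\text{ a directed edge},\ 0\le r\le L/a,\ |A|\le n^{-\epsilon}e^{ar}\big\}\longrightarrow0 .
\end{equation}
This is a deterministic property of the graphs. Our first result says that the environment enters the cutoff question only through the number $\alpha$.

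\begin{theorem}[Criterion for cutoff at the entropic time]\label{th:main}
Suppose that $G$ spreads at rate $a\in(0,\alpha]$. For every deterministic sequence of starting points $x=x_n$ and all fixed $\varepsilon,\delta\in(0,1)$, with high probability
\begin{equation}\label{bounds}
1-\delta\ \le\ \frac{\tm^{(x)}(\varepsilon)}{\ts}\ \le\ (1+\delta)\,\frac\alpha a .
\end{equation}
Moreover, the cutoff
\begin{equation}\label{cutoff}
\tm^{(x)}(\varepsilon)/\ts\toP1\qquad\text{for all such $x$ and $\varepsilon$}
\end{equation}
holds if and only if $G$ spreads at rate $\alpha$.
\end{theorem}

The criterion can be checked from the spectrum. Let $\vartheta\in[\sqrt q,q)$ solve $\vartheta+q/\vartheta=\max(\lambda_\star,2\sqrt q)$, and put $a_\star:=2\log(q/\vartheta)>0$.

\begin{corollary}\label{cor}
The mixing time from a deterministic starting point is always of order $\log n$, with high probability. The cutoff \eqref{cutoff} holds whenever $\alpha\le a_\star$, and in particular in the following cases.
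\begin{enumerate}[(i)]
\item $\lambda_\star\le2\sqrt q$, and $\mu$ is arbitrary.
\item $\mu$ is not concentrated on the uniform vector, and $\lambda_\star\le2\sqrt q+c(\mu)$ for a certain $c(\mu)>0$.
\item $\lambda_\star<d$ is arbitrary, and the entries of a row are proportional to $e^{hU_1},\dots,e^{hU_d}$, where the $U_i$ are independent and uniform on $[0,1]$, and $h\ge h_0(d,\lambda_\star)$.
\end{enumerate}
\end{corollary}

A starting point that is chosen after looking at the environment can lie in a trap. The next theorem determines when this matters. Write $\omega=(\omega_0,\dots,\omega_q)$ for a row.

\begin{theorem}[Worst starting point]\label{th:worst}
Fix $\varepsilon\in(0,1)$.
\begin{enumerate}[(i)]
\item Suppose that every $\omega$ in the support of $\mu$ satisfies
\begin{equation}\label{polygon}
\sqrt{\omega_0}<\sqrt{\omega_1}+\dots+\sqrt{\omega_q}.
\end{equation}
Then \eqref{bounds} also holds for $\max_x\tm^{(x)}(\varepsilon)$. In particular, if $G$ spreads at rate $\alpha$, then $\max_x\tm^{(x)}(\varepsilon)/\ts\toP1$.
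\item If some $\omega$ in the support satisfies the opposite strict inequality, then for some $c>0$ we have $\max_x\tm^{(x)}(\varepsilon)\ge(\log n)^{1+c}$ with high probability.
\end{enumerate}
\end{theorem}

\begin{example}
Let $G$ be a non-bipartite Lubotzky--Phillips--Sarnak graph \cite{LPS}. Each vertex picks a uniform favourite neighbour, gives it probability $p\in(0,1)$, and splits the rest evenly. Then \eqref{cutoff} holds for all $p$. It extends to the worst starting point if $p<1-1/d$, and does not if $p>1-1/d$.
\end{example}

\begin{example}
Fix free generators of a non-abelian free subgroup of $\mathrm{SL}_2(\mathbb Z)$. The associated Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$ satisfy our assumptions \cite{BG}. Part (iii) of Corollary \ref{cor} gives cutoff along all primes, with no information on the size of the spectral gap.
\end{example}

\subsection{Proof outline}
We lift trajectories to the tree and single out a class of \emph{nice} ones. Let $P^t_0(x,y)$ be the total weight of the nice trajectories from $x$ to $y$. The main estimate is that, for $t$ slightly beyond $\frac\alpha a\ts$,
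\[
P_0^t(x,y)\le\nu(y)\qquad\text{for all }x,y,
\]
where $\nu$ is a local function of the environment with total mass close to $1$. We prove it by computing a moment of order $L^2$, one trajectory at a time. A trajectory that meets the earlier ones only near its two ends sees a fresh environment, and on average it follows a non-backtracking walk. Any other trajectory alternates between revealed stretches, which cost $\alpha$ per unit of length, and fresh stretches with prescribed ends, which cost $a$ per unit of length. Such trajectories contribute a negligible amount.

We then show that a trajectory started from $\pi$ is likely to be nice, and this identifies $\pi$ with $\nu$ up to a small error. One consequence, proved in Section \ref{sec:upper} and used in the lower bound, is that for every fixed $\epsilon>0$,
\begin{equation}\label{flat}
\max\{\pi(A):|A|\le n^{1-\epsilon}\}\toP0 .
\end{equation}
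Theorem \ref{th:worst} comes from the fact that the largest traps have about $\log n$ vertices. Condition \eqref{polygon} makes the time needed to leave a trap sublinear in its size.

\subsection{Related work}
Cutoff at an entropic time is known for many chains with random geometry; see \cite{LS,BLPS,BCS,HSS,BHP}. Closest to our setting is Dubail's work \cite{Du} on non-reversible mixtures of a chain with a randomly relabelled one. There too the invariant law is unknown, and examples are given in which the worst-case mixing time exceeds a prescribed power of $\log n$. All these models contain uniformly random connections.

On deterministic graphs, Lubetzky and Peres \cite{LP} proved cutoff for simple random walk on Ramanujan graphs. Ozawa \cite{Oz} gave an entropic proof, and Altschuler \cite{Al} extended the result to long-range expanders. Bordenave and Lacoin \cite{BL} gave sufficient spectral conditions for anisotropic walks on Schreier graphs, including non-reversible ones. In these settings the invariant law is explicit. We know of no earlier cutoff theorem for an independent non-reversible environment on a deterministic expander.

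We do not settle Peres's conjecture that simple random walk has cutoff on every vertex-transitive expander (see \cite{LP,Al}). Corollary \ref{cor}(iii) is a counterpart of it under strong disorder, with girth in place of transitivity. We also leave open the removal of the girth assumption, which \cite{LP} does not need, and the case of equality in \eqref{polygon}.

Several tools are borrowed. Domination of nice paths and the use of $\log n$ walkers come from \cite{BCS}. The passage to the non-backtracking walk is from \cite{LS,LP}. Regeneration and dimension drop on trees are classical \cite{LyP,LPP,Ai}, as is the link between entropy and hitting probabilities \cite{BHM}. The moment computation follows the scheme used for subgraph counts in \cite{JOR}.

\section{Laws of large numbers on the covering tree}\label{sec:tree}

\subsection{Escape probabilities}
We write $\PP$ for the annealed law, which averages over the environment and the walk. By exchangeability, it is invariant under the automorphisms of $\TT$ that fix $o$. The \emph{cone} $\TT_z$ consists of $z$ and its descendants. For $z\ne o$, let $\beta(z)$ be the quenched probability that the walk from $z$ never visits the parent of $z$. It depends only on the rows in $\TT_z$. If $\omega_0$ is the probability of stepping to the parent and $\omega_i$ that of stepping to the child $z_i$, then
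\begin{equation}\label{rec}
\frac1{\beta(z)}=1+\frac{\omega_0}{\sum_{i=1}^q\omega_i\beta(z_i)} .
\end{equation}
The same recursion holds for the probability of leaving a given finite set before visiting the parent.

\begin{lemma}\label{lm:beta}
$\EE[1/\beta]<\infty$.
\end{lemma}
\begin{proof}
For simple random walk, $\beta=1-1/q$. Otherwise, follow the ray that always chooses a child of largest weight. The ratios $\rho_j=\omega_0/\max_{i\ge1}\omega_i$ along it are i.i.d., and $\EE\log\rho_j<0$ by exchangeability. Iterating \eqref{rec} at finite depth and passing to the limit gives $1/\beta\le\sum_{j\ge0}\rho_1\cdots\rho_j<\infty$. For $x\ge1$, \eqref{rec} also gives $\PP(1/\beta>2x/\kappa)\le\PP(1/\beta>x)^2$. So the tail of $1/\beta$ decays faster than any power.
\end{proof}

Put $b:=\EE\beta>0$, and let $F(y,z)$ be the quenched probability of hitting $z$ from $y$. For $|z|=r\ge1$, the events ``hit $z$, then stay in $\TT_z$ forever'' are disjoint, and $F(o,z)$ is independent of $\beta(z)$. Hence
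\begin{equation}\label{meanF}
\EE\sum_{|z|=r}F(o,z)\le\frac1b,\qquad \EE F(o,z)\le\frac{q^{-|z|}}b .
\end{equation}

\subsection{Regeneration}
When the walk discovers a vertex, the rows in its cone are independent of the past. The walk therefore stays in that cone forever with conditional probability $b$, and a failure is detected in finite time. In particular,
\begin{equation}\label{thin}
\PP(\text{more than $j$ vertices are visited at a given level})\le(1-b)^j .
\end{equation}
Call $s\ge1$ a \emph{regeneration time} if the edge $\{Z_{s-1},Z_s\}$ is crossed only once. By repeated trials there are infinitely many such times, $\tau_1<\tau_2<\cdots$. The event $\{\tau_j=s\}$ is the intersection of an event that depends on $(Z_0,\dots,Z_s)$, on which $Z_s$ is new, with the event that the walk stays in $\TT_{Z_s}$.

This gives the usual renewal structure. At time $\tau_j$, the rows in the cone and the future trajectory are independent of the past and of the other rows. Their law $\PP^*$ is that of the annealed walk conditioned to stay in a cone. Removing the regeneration edges cuts $\TT$ into slabs. These slabs, with their rows and their pieces of trajectory, are i.i.d.\ from $\tau_1$ on, up to isomorphism. Since $\PP^*$ is obtained by conditioning on an event of positive probability, statements that hold almost surely or with high probability transfer from $\PP$ to $\PP^*$.

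A \emph{bridge} is a path that starts at the top of a cone, stays in it, and ends at a vertex visited for the first time. Let $u_s$ be the total annealed probability of the bridges with $s$ steps in a given cone. Equivalently, $u_s$ is the $\PP^*$-probability of a regeneration at time $s$.

\begin{lemma}\label{lm:ren}
We have $\EE[\tau_2-\tau_1]<\infty$, and $u_s\to u>0$ as $s\to\infty$.
\end{lemma}
\begin{proof}
The expected number of visits to the $j$th discovered vertex is at most $\kappa^{-1}\EE[1/\beta]$. So discovering $j$ vertices takes expected time $O(j)$, and the expected number discovered by time $t$ is at least $ct$. The expected number of regenerations by time $t$ is then at least $bct$. The elementary renewal theorem gives the first claim. Since $u_1>0$, the renewal theorem gives the second.
\end{proof}

It follows that $|Z_t|/t\to v>0$ and that the longest gap between regenerations up to time $t$ is $o(t)$, almost surely. The time from $s$ to the next regeneration is tight, uniformly in $s$. We write $(\xi_r)_{r\ge0}$ for the ray along which the walk escapes.

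\subsection{Hitting probabilities and entropy}

\begin{proposition}\label{pr:lln}
There is a constant $\alpha>0$ such that, almost surely,
\[
-\frac{\log F(o,\xi_r)}r\to\alpha,\qquad
-\frac{\log F(o,Z_t)}t\to\alpha v,\qquad
-\frac{\log Q_t(Z_t)}t\to\alpha v .
\]
\end{proposition}
\begin{proof}
Let $\phi_{ij}$ be the quenched probability of going from $Z_{\tau_i}$ to $Z_{\tau_j}$ inside the cone of $Z_{\tau_i}$. It is a function of the slabs between these points. We have $\phi_{ik}\ge\phi_{ij}\phi_{jk}$ and $\phi_{12}\ge\kappa^{\tau_2-\tau_1}$, so $j^{-1}\log\phi_{1j}$ converges to a finite constant by Kingman's theorem. The ratio $F(o,Z_{\tau_j})/\phi_{1j}$ lies between $F(o,Z_{\tau_1})$ and the quenched Green function from $o$ to $Z_{\tau_1}$, which is finite. This proves the first two limits at regeneration points, and ellipticity fills in the gaps.

If $z'_j$ is a child of $Z_{\tau_j}$ off the ray, then $F(Z_{\tau_j},Z_{\tau_{j+1}})\le1-\kappa\beta(z'_j)$. These bounds can be taken i.i.d., and $F$ is multiplicative along geodesics. Hence $\alpha>0$.

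Finally $Q_t\le F(o,\cdot)$, while \eqref{meanF} gives
\begin{equation}\label{bias}
\PP\big(Q_t(Z_t)<t^{-3}F(o,Z_t)\big)\le t^{-3}(t+1)/b .
\end{equation}
The third limit follows from the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}\label{lm:alpha}
We have $\alpha\le\log q$, with equality only for simple random walk. For the environment of Corollary \ref{cor}(iii), $\alpha\to0$ as $h\to\infty$.
\end{lemma}
\begin{proof}
Given the environment, $(\xi_r)$ is a Markov chain that moves from $z$ to $z_i$ with probability proportional to $\omega_i\beta(z_i)$. Let $\mathfrak h(z)$ be the entropy of this choice. The ray visits $z$ with probability at most $F(o,z)$, so Fatou's lemma gives
\[
\alpha\le\liminf_{r\to\infty}\frac1r\,\EE\sum_{j=1}^{r}\mathfrak h(\xi_j)\le\log q .
\]
The sequence $\mathfrak h(Z_{\tau_j})$ is stationary and ergodic, and under $\PP^*$ the environment has the positive density $\beta/b$. So $\alpha=\log q$ forces $\omega_1\beta(z_1)=\omega_2\beta(z_2)$ almost surely. By independence $\omega_1/\omega_2$ is then constant, and by exchangeability all entries are equal.

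For the last claim, fix $M>1$. Call $z$ \emph{ambiguous} if two of the numbers $\omega_i\beta(z_i)$ have ratio in $[1/M,M]$. This depends only on the rows in $\TT_z$. Given all the rows other than that of $z$, it has probability at most $d^2(\log M)/h$. The probability that some path of length $r$ from the root contains at least $\delta r$ ambiguous vertices is thus at most $(2d)^r(d^2(\log M)/h)^{\delta r}$, which vanishes if $h$ is large. At the other vertices, $\mathfrak h$ is bounded by a quantity that vanishes as $M\to\infty$. Since $\delta$ and $M$ are arbitrary, the claim follows.
\end{proof}

\subsection{Projection onto the graph}
Let $\Phi:\TT\to G$ be a covering map. The walk on $G$ is the image of the walk on $\TT$ in the lifted environment. If $\Phi$ is injective on a set $D$, the lifted rows on $D$ are i.i.d. So an event that prescribes a trajectory in $D$ and a condition on the rows of $D$ has the same annealed probability in both models. We call this \emph{transfer}.

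\begin{lemma}\label{lm:inj}
Let $D$ be a random subset of a cone $\TT_z$ (possibly $z=o$), with at most $M$ elements, whose law is invariant under the automorphisms of the cone fixing $z$. Then $\Phi$ fails to be injective on $D$ with probability at most $CM^2q^{-g/2}$. For a fixed set $A$ of vertices of $G$, the probability that some point of $D$ at distance at least $j$ from $z$ is mapped into $A$ is at most $CM|A|q^{-\min(j,g/2)}$.
\end{lemma}
\begin{proof}
The map $\Phi$ is injective on balls of radius less than $g/2$. So a uniform descendant at depth $j$ of a given vertex has a prescribed image with probability at most $Cq^{-\min(j,g/2)}$. Apply a uniform automorphism to $D$; a union bound gives the second claim. Two distinct points with the same image are at distance at least $g$, so one of them lies at least $g/2$ levels below their common ancestor. Conditioning on the position of the other gives the first claim.
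\end{proof}

By \cite[Proposition 3.1]{LP}, the restriction of $qK$ to functions of zero sum is unitarily equivalent to a block diagonal matrix. The blocks are $\pm1$, or triangular of size $2$ with the roots of $X^2-\lambda_iX+q$, $i\ge2$, on the diagonal. Their off-diagonal entries are bounded by $\|qK\|=q$. Hence, for each $a'<a_\star$ and all large $n$,
\begin{equation}\label{norm}
\|K^r\|\le Ce^{-a'r/2}\qquad\text{on functions of zero sum, for all }r\ge0 .
\end{equation}
Thus $K^r(e,A)\le|A|/N+C\sqrt{|A|}\,e^{-a'r/2}$, and \emph{$G$ spreads at every rate $a\le a_\star$}. Together with Lemma \ref{lm:alpha}, this reduces Corollary \ref{cor} to Theorem \ref{th:main}.

\begin{lemma}\label{lm:nb}
Suppose that $G$ spreads at rate $a$, and put $\psi(r):=\max(e^{-ar},1/n)$. Let $(Y_r)$ be the non-backtracking walk from $e$, and fix $\epsilon,\eta,\delta>0$. Then, uniformly in $e$,
\[
\sup_{r\ge0}\PP\big(K^r(e,Y_r)>n^\epsilon\psi(r)\big)\to0,\qquad
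\sup_{r\ge(1+\eta)L/a}\PP\Big(K^r(e,Y_r)>\frac{1+\delta}N\Big)\to0 .
\]
\end{lemma}
\begin{proof}
For $r\le r_0:=\lfloor L/a\rfloor$, apply \eqref{spread} to the set where $K^r(e,\cdot)>n^\epsilon e^{-ar}$. In particular, for any fixed $\epsilon'>0$, the measure $K^{r_0}(e,\cdot)$ is the sum of a measure bounded by $e^an^{\epsilon'-1}$ and a measure of mass $o(1)$. As $K$ is doubly stochastic, this decomposition persists for $r\ge r_0$. Taking $\epsilon'<\epsilon$ proves the first claim. If $\epsilon'$ is small, \eqref{norm} and the Cauchy--Schwarz inequality show that $\eta L/a$ further steps bring the first measure within $o(1)$ of the uniform law in $\ell^1$. This proves the second claim.
\end{proof}

\section{Proof of the lower bounds in Theorem \ref{th:main}}\label{sec:lower}

We use \eqref{flat}, whose proof does not rely on this section. Fix $\lambda,\epsilon>0$, let $t=\lfloor\lambda\ts\rfloor$, and let $\Phi(o)=x$. The \emph{tube} of $z\in\TT$ is the set of vertices within distance $g/20$ of the geodesic $[o,z]$. Let $W(z)$ be the quenched probability that the walk on the tree stays in this tube up to time $t$ and that $Z_t=z$. With high probability the walk stays in the tube of $Z_t$, and $\Phi$ is injective there by Lemma \ref{lm:inj}. The argument for \eqref{bias} then shows that, with high probability,
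\[
W(Z_t)\ge t^{-3}F(o,Z_t)=n^{-\lambda+o(1)} .
\]
Let $r=r_n$ satisfy $\limsup r/t<v$, so that $\xi_r\in[o,Z_t]$ with high probability. Split the trajectories counted by $W(Z_t)$ at their first visit to $\xi_r$, and use $F(o,\xi_r)=e^{-\alpha r+o(L)}$. By transfer, the position at time $t$ of the walk on $G$ belongs with high probability to $\Gamma(y)$, where $y$ is the image of the $r$th vertex of its geodesic and
\[
\Gamma(y):=\Big\{y':\sum_{s\le t}P^s(y,y')\ge n^{-\lambda-\epsilon}e^{\alpha r}\Big\},\qquad
|\Gamma(y)|\le(t+1)\,n^{\lambda+\epsilon}e^{-\alpha r}.
\]
Take $r=0$ and $\lambda+\epsilon<1$. Then $P^t(x,\Gamma(x))\toP1$, while $\pi(\Gamma(x))\toP0$ by \eqref{flat}. This is the lower bound in \eqref{bounds}.

Now suppose that $G$ does not spread at rate $\alpha$. Along a subsequence, there are $c>0$, edges $e$, integers $r'\le L/\alpha$ and sets $A$ with $|A|\le n^{-c}e^{\alpha r'}$ and $K^{r'}(e,A)\ge c$. Let $x$ be the origin of $e$, and take $r=r'+1$, $\lambda=1+c/3$ and $\epsilon=c/3$. Under $\PP$ the ray is uniform, so its $r$th edge projects into $A$ with probability at least $c/d$. Let $\Gamma$ be the union of the sets $\Gamma(y)$ over the endpoints $y$ of the edges of $A$. Then
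\[
\EE P^t(x,\Gamma)\ge c/d-o(1),\qquad |\Gamma|\le(t+1)\,n^{1-c/3}.
\]
By \eqref{flat}, the distance to equilibrium at time $t$ does not vanish in probability. So \eqref{cutoff} fails.

\section{Proof of the upper bound in Theorem \ref{th:main}}\label{sec:upper}

\noindent\textbf{Notation.} Suppose that $G$ spreads at rate $a\le\alpha$. Fix $\lambda>1$ and $\delta>0$, and set
\[
t:=\Big\lfloor\frac{\lambda L}{av}\Big\rfloor,\qquad m:=\lfloor\eta L\rfloor,\qquad R:=\lfloor\epsilon L\rfloor .
\]
Here $\eta>0$ is any constant small enough that $m\le g/20$, $a\eta<1$ and $\lambda\ge1+\eta+10a\eta$. The constant $\epsilon<\eta/100$ will be chosen in terms of $\eta$.

\subsection{Nice trajectories}
Consider a trajectory with $t$ steps in $\TT$. Its \emph{skeleton} is the geodesic $\p=(z_0,\dots,z_\ell)$ between its endpoints, and $e_i$ denotes the image in $G$ of the edge $(z_{i-1},z_i)$. A \emph{cut} is a step along an edge that the trajectory crosses only once. That edge is $(z_{i-1},z_i)$ for some $i$, which we call the index of the cut. The \emph{entrance cut} is the first cut with index greater than $m$. The \emph{exit cut} is the last cut with index at most $\ell-m-R$.

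For a segment $\p[i,j]$, let $f(\p[i,j])$ be the quenched probability that the walk from $z_i$ reaches $z_j$ without leaving the $R$-neighbourhood of the segment. The trajectory is \emph{nice} if the following hold.
\begin{enumerate}[1)]
\item We have $\ell\ge(1+\eta)L/a+9m$, any $R$ consecutive steps contain a cut, and $\Phi$ is injective on the $2m$-neighbourhood of $\p$.
\item For all $2R\le i<j\le\ell-2R$,
\[
f(\p[i,j])\le q^{R}e^{-a(j-i)}\qquad\text{and}\qquad K^{j-i}(e_i,e_j)\le q^{3R}\psi(j-i).
\]
\item If $i,j$ are the indices of the entrance and exit cuts, then $K^{j-i}(e_i,e_j)\le(1+\delta)/N$.
\end{enumerate}
A trajectory in $G$ is nice if its lift is nice in the lifted environment. Write $P_0^t(x,y)$ for the total weight of the nice trajectories from $x$ to $y$, and put
\[
\chi(x):=1-\sum_yP_0^t(x,y).
\]
By 1), a nice trajectory is always within distance $R$ of the endpoint of its latest cut, or of $z_0$ if there is none. Its entrance cut has index at most $m+R$, and its exit cut has index at least $\ell-m-2R$.

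\begin{lemma}\label{lm:nice}
In the i.i.d.\ environment on $\TT$, the trajectory $(Z_s,\dots,Z_{s+t})$ is nice with high probability, uniformly in $s\ge0$ and in $\Phi$. In particular, $\max_x\EE\chi(x)\to0$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the first regeneration time after $s$. The difference $\sigma-s$ is tight, and from time $\sigma$ on the walk has law $\PP^*$. Regenerations are cuts, and $\ell=vt+o(L)$ in probability. With Lemma \ref{lm:inj}, this gives 1).

With high probability, the segments in 2) lie on the ray, and their $R$-neighbourhoods lie in the cone of $Z_\sigma$. In the tree we have $f(\xi[i,j])\le F(o,\xi_j)/F(o,\xi_i)$. By Proposition \ref{pr:lln}, this is at most $e^{-\alpha(j-i)+o(L)}$, simultaneously for $i<j\le t+1$. Applying this under $\PP^*$ gives the first half of 2).

Next, condition on the orbit of $(Z_0,\dots,Z_{s+t})$ under the automorphisms fixing $o$. This fixes $\ell$ and the indices of the cuts, and leaves the geodesic $[o,Z_{s+t}]$ uniform. Outside a set of orbits of probability $o(1)$, the sequence $(e_i)_{R\le i\le\ell}$ is then a non-backtracking walk. Lemma \ref{lm:nb} gives 3). It also gives $K^{j'-i'}(e_{i'},e_{j'})\le q^R\psi(j'-i')$ for the boundedly many pairs of multiples of $R$ in $[R,\ell]$. For general $i<j$, round $i$ down and $j$ up to such multiples, and use $K^{j-i}(e_i,e_j)\le q^{2R}K^{j'-i'}(e_{i'},e_{j'})$. The last assertion follows by transfer.
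\end{proof}

\subsection{A local approximation of the invariant law}
A \emph{tail} consists of a directed edge $(z',z)$ of $\TT$ and a finite path from $z$ with three properties. The path avoids $z'$, it ends at distance at least $m+R$ from $z$, and none of its cuts ends at distance at least $m+R$ from its last vertex. The exit cut of a nice trajectory and the steps after it form a tail.

Let $w_j$ be the total annealed probability of the tails with $j$ steps from a given edge. A path with $s$ steps in a cone splits in at most one way into a bridge followed by a tail, and the two parts use disjoint sets of rows. So $\sum_{j<s}u_{s-j}w_j$ is at most the probability of staying in the cone for $s$ steps. Letting $s\to\infty$ gives
\begin{equation}\label{tails}
u\sum_jw_j\le b .
\end{equation}

Fix $y\in G$, let $B$ be the ball of radius $m+R$ around $y$, and choose a lift $\tilde y$. Give the corresponding ball around $\tilde y$ the rows of $B$, and give the rest of $\TT$ independent rows. Consider the tails that end at $\tilde y$, have at most $t$ steps, and start within distance $2m$ of $\tilde y$. Let $\Theta(y)$ be their total weight, averaged over the rows outside the ball. Let $\Sigma(y)$ be the sum of $f$ over the geodesics of length $m$ ending at $\tilde y$. Both are functions of the rows in $B$. By symmetry $\EE\Theta(y)\le d\sum_jw_j$, and by \eqref{meanF} $\EE\Sigma(y)\le2/b$. With $c_1:=\frac12\min(\eta,a\eta/4)$, define
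\[
\nu_0(y):=(1+\delta)^2\,\frac{u\,\Theta(y)}{bN}+\frac{1+\Sigma(y)}{n^{1+c_1}},\qquad \nu:=(1+\delta)\nu_0 .
\]
We have $\Theta(y)\le Ctq^{2m}$ and $\Sigma(y)\le dq^{m-1}$. Writing $|\nu|$ for the total mass and using \eqref{tails}, we get for large $n$
\begin{equation}\label{nu}
\EE|\nu|\le(1+\delta)^3+o(1),\qquad \max_y\nu(y)\le q^{3m}/n .
\end{equation}

\subsection{Domination of the nice trajectories}

\begin{proposition}\label{pr:dom}
If $\epsilon$ is small enough, then with high probability $P_0^t(x,y)\le\nu(y)$ for all $x,y$.
\end{proposition}

The proposition is a consequence of the following conditional estimate.

\begin{lemma}\label{lm:cond}
Let $\cR$ be a deterministic set of at most $q^{2R}$ vertices of $G$, containing $x$. Let $\cF$ be generated by the rows in $\cR\cup B$. If $\epsilon$ is small enough and $n$ is large, then $\EE[P_0^t(x,y)\,|\,\cF]\le\nu_0(y)$, uniformly in $x,y,\cR$.
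\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:dom}]
Let $\Phi(o)=x$. Write $P_0^t(x,y)=\sum_\p W(\p)$, where $W(\p)$ is the weight of the nice trajectories with skeleton $\p$. The variable $W(\p)$ depends only on the rows within distance $R$ of $\Phi(\p)$. Let $k=\lceil L^2\rceil$. Given $j<k$ skeletons, apply Lemma \ref{lm:cond} with $\cR$ equal to the union of $\{x\}$ and of their $R$-neighbourhoods. This yields
\[
\EE\big[W(\p_1)\cdots W(\p_j)P_0^t(x,y)\,\big|\,\text{rows in }B\big]\le\nu_0(y)\,\EE\big[W(\p_1)\cdots W(\p_j)\,\big|\,\text{rows in }B\big].
\]
Summing over the skeletons and iterating gives $\EE[(P_0^t(x,y)/\nu_0(y))^k]\le1$. Hence $P_0^t(x,y)>\nu(y)$ has probability at most $(1+\delta)^{-k}=o(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:cond}]
For a skeleton $\p$, call an index $i\le\ell-m$ \emph{marked} if $\Phi(z_i)$ is within distance $R$ of $\cR$. The index $0$ is marked. Let $i^*$ be the largest marked index.

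\medskip
\noindent\emph{Case I: skeletons with $i^*<m/2$.} Split a nice trajectory into three parts: a \emph{head}, which ends with the entrance cut; a bridge, which ends with the exit cut; and a tail. By injectivity, these parts use disjoint sets of rows of $P$, and the trajectory meets $B$ only in the ball around its last vertex in the tree. Recall that the trajectory stays within distance $R$ of its latest cut. Therefore the bridge uses no revealed row, the tail uses only revealed rows that lie in $B$, and the head uses only revealed rows at levels at most $m$. The conditional expectation of the weight is a product of three factors.

Let $\PP'$ be the annealed law on $\TT$ in which the rows at levels at most $m$ that project into $\cR$ are frozen, and all others are i.i.d. The first factor is the $\PP'$-probability of the head. A head ends with its only cut of index greater than $m$. So the events ``follow this head and never recross its last edge'' are disjoint, and each has probability $b\,\PP'(\text{head})$. The first factors thus sum to at most $1/b$. The third factors sum to at most $\Theta(y)$.

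A head and a tail determine the duration $s$ of the bridge and the images $e,e'$ of the two cuts. Let $u(s,r)$ be the contribution to $u_s$ of the bridges with displacement $r$. By exchangeability, it is spread evenly over the $q^r$ possible endpoints. Those bridges whose last edge projects to $e'$ therefore contribute $u(s,r)K^r(e,e')$. By 3), only values of $r$ with $K^r(e,e')\le(1+\delta)/N$ occur. Since $s\ge L/a$, Lemma \ref{lm:ren} bounds the sum over bridges by $(1+\delta)^2u/N$. So Case I contributes at most the first term of $\nu_0(y)$.

\medskip
\noindent\emph{Case II: skeletons with $i^*\ge m/2$.} Between its first visits to $z_i$ and $z_j$, a nice trajectory stays within distance $R$ of $\p[i,j]$. By the strong Markov property,
\begin{equation}\label{prod}
W(\p)\le\prod_l f(\p[i_l,j_l])
\end{equation}
for any family of intervals $[i_l,j_l]$ with disjoint interiors.

Call $\p$ \emph{open} if $\ell-m-i^*>m/4$, and \emph{closed} otherwise. Set $\ell'=\ell-m$ in the open case and $\ell'=\ell$ in the closed case. The marked indices divide $[0,\ell']$ into intervals. The \emph{gaps} are the intervals longer than $m/4$, except the last interval in the closed case. The \emph{clusters} are the maximal unions of consecutive remaining intervals. The number of gaps and clusters is bounded by a constant. Here and until the end of the proof, constants may depend on $\eta$ but not on $\epsilon$.

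In the open case, we first fix the image in $G$ of the last $m$ steps of $\p$. We then record the following \emph{pattern}: the value of $\ell$, the positions of the gaps and clusters, the image of each cluster, and the images of the first and last $2R+2$ steps of each gap. There are at most $n^{C\epsilon}$ patterns. Indeed, the intervals that form a cluster have length at most $2m$. We can thus select boundedly many of their endpoints so that consecutive ones are at most $3m$ apart. Each projects to $y$ or to one of at most $Cq^{3R}$ vertices near $\cR$. Since $3m<g/2$, a non-backtracking path between consecutive selected points is determined by its endpoints.

Shorten each gap and each cluster by $2R+1$ at both ends, discarding those that disappear. Apply \eqref{prod} to the shortened intervals, together with $[\ell-m,\ell]$ in the open case. When $W(\p)\ne0$, a cluster of original length $r$ contributes at most $n^{C\epsilon}e^{-ar}$, by 2).

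The $R$-neighbourhoods of the shortened gaps project injectively onto disjoint sets that avoid $\cR\cup B$. Their factors are therefore independent of each other and of $\cF$. By \eqref{meanF}, the factor of a shortened gap $[i,j]$ has mean at most $q^{-(j-i)}/b$. The pattern prescribes $e_i$ and $e_j$, so there are at most $q^{j-i}K^{j-i}(e_i,e_j)$ ways to fill it. By 2), a gap of original length $r$ contributes at most $n^{C\epsilon}\psi(r)$ in total.

If no gap is longer than $L/a$, the product of these contributions is at most $n^{C\epsilon}e^{-a\ell'}\le n^{C\epsilon-1-\eta}$. Otherwise, one gap contributes $n^{C\epsilon-1}$, and we claim that the other pieces have total length at least $m/4$. In the closed case, the last cluster has length at least $m$. In the open case, the last gap is longer than $m/4$, and the pieces before it have total length $i^*\ge m/2$. This proves the claim. As $\psi(r)\psi(r')\le\psi(r+r')$, the product is then at most $n^{C\epsilon-1}\psi(m/4)$.

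Finally, in the open case the factor $f(\p[\ell-m,\ell])$ is $\cF$-measurable, and it sums to $\Sigma(y)$ over the choices of the last $m$ steps. So Case II contributes at most $n^{C\epsilon-1-2c_1}(1+\Sigma(y))$. It remains to choose $\epsilon$ with $C\epsilon<c_1$.
\end{proof}

\subsection{Starting from the invariant law}\label{sec:walkers}
Lemma \ref{lm:nice} does not rule out that $\pi$ sits on rare traps. We now exclude this.

\begin{proposition}\label{pr:pi}
$\pi(\chi):=\sum_x\pi(x)\chi(x)\toP0$.
\end{proposition}

We use a construction that will serve again in Section \ref{sec:worst}. For each $x$, consider an experiment in which a walker starts at or near $x$ and makes at most $L^C$ steps. Let $\Xi_x$ be the quenched probability that its last $t$ steps are not nice. To prove that $\max_x\Xi_x\toP0$, it suffices by Markov's inequality to show that
\begin{equation}\label{moment}
\max_x\EE[\Xi_x^k]\le o(1)^k,\qquad k:=\lceil L\rceil .
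\end{equation}

Let $\Phi(o)=x$, and let $U$ be the ball of radius $g/4$ around $o$. Run $k$ independent walkers one after another in the lifted environment. A vertex is \emph{explored} when its row is first needed, either to make a step or, at the end, to inspect the $R$-neighbourhood of the final skeleton. We \emph{abort} a walker just before an exploration that would make $\Phi$ non-injective on the union of $U$ and the explored set. Each application will add a further rule for aborting.

Newly explored vertices thus receive independent rows. Until it is aborted, a walker behaves like an \emph{ideal} walker on $\TT$, for which the rows are frozen on the set $A$ explored by its predecessors and are i.i.d.\ elsewhere. So \eqref{moment} follows once we show that the ideal walker is nice and never aborted with probability $1-o(1)$, uniformly over the past.

In both applications, the vertices that the ideal walker explores outside $U$ will lie, with high probability, in one cone $\TT_z$ with $|z|\le R$, and the explored part of that cone will have an invariant law. At most $M=L^Cq^R$ vertices are explored in total. A point outside $U$ that has the same image as a point of $U$ has level at least $3g/4$. By Lemma \ref{lm:inj}, the probability of aborting for lack of injectivity is then at most
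\[
o(1)+CM^2q^{R-g/4}+CM|U|q^{-g/2}=o(1).
\]

\begin{proof}[Proof of Proposition \ref{pr:pi}]
Let $r=\lceil2\log L\rceil$, so that $k=o(q^r)$. Let $S(x,\cdot)$ be uniform on the sphere of radius $2r$ around $x$, and put $p=\kappa^{2r}$. Then $P^{2r}\ge pS$ entrywise. Iterating the identity $\pi=p\pi S+\pi(P^{2r}-pS)$ gives
\[
\pi=p\sum_{j\ge0}\pi S(P^{2r}-pS)^j .
\]
Fix $D\ge1$ and let $J=\lceil D/p\rceil$, so that $L^4\le J\le L^C$. We obtain
\[
\pi(\chi)\le e^{-D}+(D+1)\max_x\Xi_x,\qquad \Xi_x:=\frac1J\sum_{j<J}SP^{2rj}\chi(x).
\]
As $D$ is arbitrary, it is enough to prove \eqref{moment} for this $\Xi_x$.

Here a walker starts at a uniform vertex $z'$ of level $2r$ and makes $2rj+t$ steps, with $j$ uniform in $\{0,\dots,J-1\}$. Let $z$ be the ancestor of $z'$ at level $r$. We also abort the walker if $\TT_z$ meets $A$, or if it is about to explore outside $\TT_z$. Then $A$ lies in fewer than $k$ cones of level $r$, so $\TT_z$ avoids $A$ with high probability.

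In that case, as long as it remains in $\TT_z$, the ideal walker is an annealed walk from $z'$ in an i.i.d.\ environment. It hits $z$ with probability at most $q^{-r}/b$, by \eqref{meanF}. With high probability $j\ge L^2$, so the $R$-neighbourhood of its final skeleton is far from $z$ and lies in $\TT_z$. Its last $t$ steps are nice with high probability by Lemma \ref{lm:nice}. Finally, the set it explores has an invariant law, because $z'$ is uniform at its level in $\TT_z$.
\end{proof}

\subsection{Upper bound}
On the event of Proposition \ref{pr:dom}, both $P_0^t(x,\cdot)$ and $\pi P_0^t$ are dominated by $\nu$. They are also dominated by $P^t(x,\cdot)$ and $\pi$ respectively, and their masses are $1-\chi(x)$ and $1-\pi(\chi)$. Their minimum thus has mass at least $2-\chi(x)-\pi(\chi)-|\nu|$, which gives
\begin{equation}\label{final}
\|P^t(x,\cdot)-\pi\|_\tv\le\chi(x)+\pi(\chi)+|\nu|-1 .
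\end{equation}
By Lemma \ref{lm:nice}, Proposition \ref{pr:pi} and \eqref{nu}, the expected distance is at most $(1+\delta)^3-1+o(1)$. Since $\delta>0$ and $\lambda>1$ are arbitrary, the upper bound in \eqref{bounds} follows. Taking $a=\alpha$ shows that spreading at rate $\alpha$ implies \eqref{cutoff}.

The results of this section always apply with $a=\min(\alpha,a_\star)$. On the same event, every set $A$ satisfies $\pi(A)\le\pi(\chi)+|A|q^{3m}/n$. As $\eta$ can be arbitrarily small, this proves \eqref{flat} and completes the proof of Theorem \ref{th:main}.

\section{Proof of Theorem \ref{th:worst}}\label{sec:worst}

\subsection{Leaving a thin subtree}
The polygon inequality enters through a deterministic estimate.

\begin{lemma}\label{lm:exit}
Assume \eqref{polygon}. There are $\theta<1$ and $C<\infty$ with the following property. Let $A$ be a finite subtree of $\TT$ with at most $\Delta$ vertices at each level, whose rows lie in the support of $\mu$. From any vertex of $A$, the expected time to leave $A$ is at most $C\Delta^\theta(1+\log|A|)$.
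\end{lemma}
\begin{proof}
By compactness, there are $s\in(\frac12,1)$ and $\gamma<1$ such that $\omega_0^s\le\gamma^s\sum_{i\ge1}\omega_i^s$ on the support of $\mu$. Put $\theta=1/s-1\in(0,1)$. Note that $A$ has at most $(2j+1)\Delta$ points within distance $j$ of any vertex.

Move the root to the starting vertex. For $z$ other than the root, let $1/\rho(z)$ be the probability, starting from $z$, of being outside $A$ before visiting the parent of $z$. Thus $\rho=1$ outside $A$. H\"older's inequality gives
\[
\sum_{i\ge1}\omega_i^s\le\Big(\sum_{i\ge1}\frac{\omega_i}{\rho(z_i)}\Big)^{s}\Big(\sum_{i\ge1}\rho(z_i)^{1/\theta}\Big)^{1-s}.
\]
For $z\in A$, the recursion \eqref{rec} therefore implies $\rho(z)\le1+\gamma\big(\sum_i\rho(z_i)^{1/\theta}\big)^\theta$. Iterating with Minkowski's inequality in $\ell^{1/\theta}$, we get
\[
\rho(z)\le\sum_{j\ge0}\gamma^j\big(q(2j+1)\Delta\big)^\theta\le C\Delta^\theta .
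\]

For each $z\in A$, choose a child $z'$ with $|A\cap\TT_{z'}|\le\frac12|A\cap\TT_z|$. Let $V(z)$ be the expected number of visits to $z$ before the exit. Decomposing at the last of these visits shows that the exit point lies in $\TT_{z'}$ with probability at least $\kappa V(z)/\rho(z')$. Any vertex lies in at most $1+\log_2|A|$ of the chosen cones. Summing over $z$ proves the lemma.
\end{proof}

\subsection{Proof of part (i)}
Keep the notation of Section \ref{sec:upper}, and let $s=\lceil m/v\rceil$. On the event of Proposition \ref{pr:dom} we have $P^sP_0^t(x,\cdot)\le\nu$. So \eqref{final} holds for all $x$ at time $s+t$, with $P^s\chi(x)$ in place of $\chi(x)$. As $\eta$ is arbitrarily small, it suffices to prove \eqref{moment} for $\Xi_x=P^s\chi(x)$.

The walkers now start at $o$ and make $s+t$ steps. We also abort a walker if it is about to explore more than $(\log L)^2$ new vertices at some level $j\le R$. We abort it as well, before the final inspection, if the neighbourhood to be inspected contains a vertex of level at most $R$.

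Let $A'$ consist of $o$ and the vertices of $A$ of level at most $R$. This is a subtree with at most $k(\log L)^2$ vertices per level. Moreover, if $z\notin A'$ and $|z|\le R$, then $\TT_z$ is disjoint from $A$.

By Lemma \ref{lm:exit}, the ideal walker leaves $A'$ in expected time $L^{\theta+o(1)}=o(L)$. With high probability it does so at a level below $R$, and hence enters an unexplored cone. It stays there forever with probability $b$. Otherwise it comes back after a finite excursion whose law does not depend on $n$. We then add the vertices of that excursion to $A'$ and repeat. The number of attempts and the number of vertices added are tight. So with high probability, after $o(L)$ steps, the walker enters an unexplored cone $\TT_z$ with $|z|\le R$ and follows the law $\PP^*$ there.

By \eqref{thin} and a union bound over $R$ levels, it respects the limit on new vertices with high probability. From time $s$ on, its level exceeds $m/2$ with high probability. The $R$-neighbourhood of its final skeleton then lies in $\TT_z$, at levels greater than $R$. Its last $t$ steps are nice with high probability by Lemma \ref{lm:nice}, applied under $\PP^*$. All these estimates are uniform over the past, and \eqref{moment} follows.

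\subsection{Proof of part (ii)}
Let $\omega$ be a point of the support with $\sum_{i\ge1}\sqrt{\omega_i/\omega_0}<1$. Choose $\rho_i>\omega_i/\omega_0$ and $s<\frac12$ such that $\sum_i\rho_i^s\le1$. Define $\varphi=1$ on the neighbours of $o$, and $\varphi(z_i)=\rho_i\varphi(z)$ further down. For small $\zeta>0$, let $A=\{o\}\cup\{\varphi\ge\zeta\}$. On its outer boundary $\partial A$ we have $\kappa\zeta\le\varphi<\zeta$ and $\sum_{\partial A}\varphi^s\le d$. Hence
\[
|A|\le|\partial A|\le d(\kappa\zeta)^{-s},\qquad \sum_{z\in\partial A}\varphi(z)\le d\zeta^{1-s}.
\]

Call $A$ a \emph{trap} if, at each of its vertices other than $o$ and for each $i$, the probability of stepping to the $i$th child is at most $\rho_i$ times that of stepping to the parent. Each vertex satisfies this with a fixed positive probability. If $\zeta^{-s}=c'L$ with $c'$ small enough, $A$ is a trap with probability at least $n^{-1/2}$. Its radius is $O(\log L)$, so $G$ contains $n^{1-o(1)}$ disjoint copies of $A\cup\partial A$. With high probability one of them is a trap. Let $x$ be its centre.

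By the gambler's ruin formula along the geodesic to $z\in\partial A$, an excursion from $x$ leaves the trap at $z$ with probability at most $\varphi(z)$. The probability of leaving within $t$ steps is thus at most $td\zeta^{1-s}=O(tL^{-(1-s)/s})$. Since $(1-s)/s>1$, this vanishes for $t=\lceil L^{1+c}\rceil$ when $c$ is small. The trap has vanishing stationary mass by \eqref{flat}, so $\tm^{(x)}(\varepsilon)\ge L^{1+c}$ with high probability. \qed

\end{document}
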